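\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{(#1|#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\La}{\bar{\Lambda}}

\begin{document}

\title{The A$_{n-1}$ Bailey lemma and the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Warnaar's A$_{n-1}$ Bailey lemma at arbitrary
integral level. The original proof rests on fermionic formulas for Kostka
polynomials. Ours needs only the Pieri rule for Hall--Littlewood functions
and the $q$-Pascal recurrence, and yields a more general identity.
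\end{abstract}

\maketitle

\section{Introduction}
Write $(a)_r=(1-a)(1-aq)\cdots(1-aq^{r-1})$. Two sequences $\gamma$ and
$\delta$ form a conjugate Bailey pair relative to $a$ when
\begin{equation}\label{CBP}
\gamma_L=\sum_{r\geq L}\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}}.
\end{equation}
Bailey pairs $(\alpha,\beta)$ are defined by the transposed relation, so
that one pair of each kind gives
$\sum_L\alpha_L\gamma_L=\sum_L\beta_L\delta_L$. This is how Bailey
\cite{Bailey49} obtained identities of Rogers--Ramanujan type, his basic
conjugate pair being $\delta_L=a^Lq^{L^2}$,
$\gamma_L=\delta_L/(aq)_{\infty}$. For $a=q^{\ell}$ the kernel of
\eqref{CBP} is a multiple of a $q$-binomial coefficient, and Bailey's pair
amounts to the expansion
\begin{equation}\label{A1}
\sum_{L\geq 0}q^{L^2/4}\,\frac{W_L(x)}{(q)_L}
=\frac{1}{(q)_{\infty}}\sum_{\mu\in\Z}q^{\mu^2/4}x^{\mu},
\qquad W_L(x)=\sum_{i=0}^L\qbin{L}{i}_q x^{L-2i}.
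\end{equation}

Schilling and Warnaar \cite{SW99} replaced the $q$-binomial coefficients by
A$_{n-1}$ supernomial coefficients, and conjectured an analogue of Bailey's
pair for every rank $n-1$ and every level $N$. In this analogue $\gamma$ and
$\delta$ are both fermionic sums of dimension $(n-1)(N-1)$. The case $n=2$
is their higher-level Bailey lemma \cite{SW98}, part of which they reproved
in \cite{SW00} by repeated use of Sears' transformation. The case $N=1$,
$\ell=0$ is in \cite{W99}. The general case is the main theorem of Warnaar's
paper \cite{W04}, and is restated below as Theorem~\ref{thm1}.

The proof in \cite{W04}, the only one we know for the full theorem, goes
through two limit theorems of Hatayama \textit{et al.} \cite{HKKOTY99}.
These depend in turn on three explicit formulas: the Kirillov--Reshetikhin
formula for Kostka polynomials \cite{KR88}, a dual formula which comes from
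the rigged-configuration bijection of Kirillov, Schilling and Shimozono
\cite{KSS02}, and a fermionic formula for the symmetric supernomials.

The proof given here uses none of these results. As in \eqref{A1}, we read
the theorem as an expansion in polynomials $W_{\lambda}$, now labelled by the
dominant weights of A$_{n-1}$. The sum $\delta$ involves a chain of vacancy
numbers whose last member is zero. We replace this zero by an arbitrary
dominant weight $\lambda$, and call the resulting generating function
$\Phi(\lambda)$. Two short calculations show that $\Phi(\lambda)$ obeys the
same Pieri rule as $W_{\lambda}$, whence
\begin{equation*}
\Phi(\lambda)=W_{\lambda}\,\Phi(0).
\end{equation*}
So $\Phi(0)$, which is what the theorem asks for, can be read off from
large $\lambda$. There the $q$-binomial coefficients in $\delta$ turn into
the reciprocal $q$-factorials in $\gamma$, and the theorem follows.

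Several of the ingredients have a history. The $W_{\lambda}$ are the
$q$-Whittaker polynomials, and their Pieri rule is the system of $q$-Toda
equations \cite{GLO11}. Fermionic sums were linked to these equations by
Feigin \textit{et al.} \cite{FFJMM09}. Closest to our argument is the work of
Di Francesco and Kedem \cite{DFK14,DFK18}, who express fermionic sums in
terms of the quantum $Q$-system and show that the conserved quantities of
that system act as $q$-Toda operators. Our Propositions~\ref{prop1} and
\ref{prop2} are an elementary counterpart of this conservation law, and of
the fact that the Toda Hamiltonians commute with a Dehn twist made of a
Gaussian and quantum dilogarithms \cite{SS18}. The inequality which removes
our boundary terms is the familiar convexity of vacancy numbers
\cite{KR88,KS02}. Finally, the level-one case of the expansion we prove was
obtained for all root systems by Cherednik and Feigin \cite{CF13}, and Kato
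and Loktev \cite{KL19} explained the expansions of integrable characters in
the $W_{\lambda}$ through filtrations by global Weyl modules. No result of
these papers is assumed. Apart from standard facts about Schur functions, we
quote only some formulas from Chapter~III of Macdonald's book
\cite{Macdonald95}.

Section~\ref{sec2} fixes notation and records the Pieri rule.
Section~\ref{sec3} contains the theorem and its proof.

\section{Supernomial coefficients and the Pieri rule}\label{sec2}

\subsection{Notation}
Fix $n\geq 2$ and put $[k]=\{1,\dots,k\}$. For partitions and symmetric
functions we follow \cite{Macdonald95}. In particular $\nu'$, $l(\nu)$ and
$|\nu|$ are the conjugate, length and weight of $\nu$,
$n(\nu)=\sum_i(i-1)\nu_i$, and $K_{\lambda\mu}$ and $K_{\lambda\mu}(q)$ are
the Kostka numbers and Kostka polynomials.

Let $\varepsilon_1,\dots,\varepsilon_n$ be an orthonormal basis of
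$\mathbb{R}^n$, with inner product $\ip{\cdot}{\cdot}$, and for
$I\subseteq[n]$ set
\begin{equation*}
\omega_I=\sum_{i\in I}\varepsilon_i-\frac{|I|}{n}(1^n).
\end{equation*}
The simple roots and fundamental weights of A$_{n-1}$ are
$\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ and $\La_a=\omega_{[a]}$, where
$a\in[n-1]$. Their $\Z$-spans are $Q$ and $P$, and their $\Z_{+}$-spans are
$Q_{+}$ and $P_{+}$. We have $\La_a-a\La_1\in Q$, and $\La_1$ has order $n$
in $P/Q$. The number $\ip{\omega_I}{\alpha_a}$ equals $1$, $-1$ or $0$
according as $a$ lies in
\begin{equation*}
I^{+}=\{a\in[n-1]:a\in I,\ a+1\notin I\},\quad
I^{-}=\{a\in[n-1]:a\notin I,\ a+1\in I\},
\end{equation*}
or in neither set.

For integers $i$ and $s$ let $\qbin{i+s}{i}_q=(q)_{i+s}/((q)_i(q)_s)$ if
$i,s\geq 0$, and $\qbin{i+s}{i}_q=0$ otherwise. For
$m=\sum_a m^{(a)}\alpha_a\in Q_{+}$, $p\in P$ and $\lambda\in P_{+}$ we write
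\begin{equation*}
(q)_m=\prod_a(q)_{m^{(a)}},\quad
\qbin{m+p}{m}=\prod_a\qbin{m^{(a)}+\ip{p}{\alpha_a}}{m^{(a)}}_q,\quad
b_{\lambda}=\prod_a(q)_{\ip{\lambda}{\alpha_a}}.
\end{equation*}
Note that $\qbin{m+p}{m}=0$ unless $p\in P_{+}$.

Our variables $x=(x_1,\dots,x_n)$ satisfy $x_1\cdots x_n=1$. Monomials can
then be written uniquely as $x^{\mu}$ with $\mu\in P$, the elementary
symmetric functions are $e_r=\sum_{|I|=r}x^{\omega_I}$, and the ring of
symmetric polynomials is $\Z[e_1,\dots,e_{n-1}]$. We work in
\begin{equation*}
R=\Z[e_1,\dots,e_{n-1}][[q^{1/(2n)}]],
\end{equation*}
and all limits and infinite sums are taken $q$-adically.

\subsection{Supernomial coefficients}
For a partition $\eta$ and $\kappa\in\Z_{+}^n$, the antisymmetric supernomial
coefficient of \cite{HKKOTY99,SW99} is
\begin{equation*}
\A_{\kappa\eta}(q)=\sum_{\xi\vdash|\eta|}K_{\xi\kappa}K_{\xi'\eta}(q).
\end{equation*}
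It is taken to be zero if $\kappa\notin\Z_{+}^n$. The map
\begin{equation*}
\eta\mapsto\bar{\eta}=\sum_{a=1}^{n-1}(\eta'_a-\eta'_{a+1})\La_a
\end{equation*}
is a bijection from the partitions with $\eta_1\leq n-1$ onto $P_{+}$, and
$\bar{\eta}-|\eta|\La_1\in Q$. For such $\eta$ define
\begin{equation}\label{W}
W_{\bar{\eta}}=\sum_{\xi\vdash|\eta|}K_{\xi'\eta}(q)s_{\xi}(x)
=\sum_{\mu\in P}\A_{\frac{|\eta|}{n}(1^n)+\mu,\,\eta}(q)\,x^{\mu}.
\end{equation}
The second equality is the monomial expansion of the Schur functions.
Clearly $W_0=1$. Since $K_{\xi\eta}(0)=\delta_{\xi,\eta}$, the
$W_{\lambda}$ reduce at $q=0$ to the Schur functions of length at most
$n-1$, which are linearly independent. In \cite{W04} the quantities
$\A_{\kappa\eta}(q)$ and $b_{\bar{\eta}}$ are written
$\qbin{m(\eta)}{\kappa}$ and $(q)_{m(\eta)}$.

\subsection{The Pieri rule}
We say that $\Phi:P_{+}\to R$ obeys the Pieri rule if
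\begin{equation}\label{Pieri}
e_r\Phi(\lambda)=\sum_{\substack{I\subseteq[n]\\ |I|=r}}\:
\prod_{a\in I^{-}}\bigl(1-q^{\ip{\lambda}{\alpha_a}}\bigr)\,
\Phi(\lambda+\omega_I)
\end{equation}
for all $\lambda\in P_{+}$ and $r\in[n-1]$. If
$\lambda+\omega_I\notin P_{+}$ then $\ip{\lambda}{\alpha_a}=0$ for some
$a\in I^{-}$. The product then vanishes, and the term is omitted.

\begin{lemma}\label{lem1}
The function $\lambda\mapsto W_{\lambda}$ obeys the Pieri rule. Any $\Phi$
that obeys it is given by $\Phi(\lambda)=W_{\lambda}\Phi(0)$.
\end{lemma}

\begin{proof}
The first claim is a rewriting of the Hall--Littlewood Pieri rule. Let
$Q_{\eta}$ be the Hall--Littlewood function with parameter $q$. The functions
$Q_{(r)}$, $r\geq 1$, are algebraically independent, and by
\cite[Ch.~III, (4.4)--(4.7), (5.7$'$), (5.8$'$) and \S6]{Macdonald95},
\begin{equation*}
Q_{\eta}=\sum_{\xi}K_{\xi\eta}(q)\det\bigl(Q_{(\xi_i-i+j)}\bigr),\qquad
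Q_{(r)}Q_{\eta}=\sum_{\theta}\prod_a
\bigl(1-q^{\eta'_a-\eta'_{a+1}}\bigr)\,Q_{\theta}.
\end{equation*}
Here $\theta/\eta$ runs over the horizontal strips of size $r$, and $a$ over
the columns such that the strip meets column $a+1$ but not column $a$. Apply
the homomorphism $Q_{(r)}\mapsto e_r(x)$. It sends the determinant to
$s_{\xi'}(x)$, hence $Q_{\eta}$ to $W_{\bar{\eta}}$ if $\eta_1\leq n-1$. It
kills $Q_{\eta}$ if $\eta_1>n$, because $K_{\xi\eta}(q)\neq 0$ forces
$\xi_1\geq\eta_1$. As $e_n=1$, the case $r=n$ of the second formula shows
that parts equal to $n$ do not affect the image of $Q_{\eta}$. Labelling a
strip by the set $I$ of columns it meets now gives \eqref{Pieri}.

For the second claim, let $\lambda\in P_{+}$ be nonzero, choose $r$ with
$\ip{\lambda}{\alpha_r}>0$, and apply \eqref{Pieri} at $\lambda-\La_r$. The
term $I=[r]$ is exactly $\Phi(\lambda)$. Every other weight that occurs has a
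smaller inner product with $\sum_a\La_a$ than $\lambda$ has. By induction
$\Phi$ is determined by $\Phi(0)$.
\end{proof}

\section{The A$_{n-1}$ Bailey lemma}\label{sec3}

\subsection{Definitions and main result}
Let $\ell\in\Z_{+}$. Let $k$ range over $Q\cap P_{+}$, and $\eta$ over the
partitions with $\eta_1\leq n-1$ and $|\eta|\equiv\ell\pmod{n}$. Following
\cite{SW99,W04}, we call $(\gamma_k)$ and $(\delta_{\eta})$ an A$_{n-1}$
conjugate Bailey pair relative to $q^{\ell}$ if
\begin{equation}\label{gd}
\gamma_k=\sum_{\eta}\frac{\delta_{\eta}}{b_{\bar{\eta}}}\,
\A_{\frac{|\eta|}{n}(1^n)-k-\ell\La_{n-1},\,\eta}(q).
\end{equation}
In \cite{W04} the sum is restricted to $|\eta|\geq\ell+nk_1$. This makes no
difference, since $(|\eta|-\ell)/n-k_1$ is the first entry of the first index
of $\A$.

Fix a level $N\geq 1$ and a partition $\nu$ with $\nu_1\leq N$, and put
$\bar{C}^{-1}_{i,j}=\min\{i,j\}-ij/N$ and
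\begin{equation}\label{sigma}
\sigma_j=\#\{i:\nu_i=N-j\}\,\La_1\qquad(j\in[N-1]).
\end{equation}
For $\mu\in P$ let $M_{\mu}$ be the set of
$m=(m_1,\dots,m_{N-1})\in Q_{+}^{N-1}$ such that
\begin{equation}\label{rest}
\sum_{j=1}^{N-1}jm_j\in NQ+\mu-|\nu|\La_1,
\end{equation}
and let
\begin{multline*}
E_{\mu}(m)=n(\nu)-\frac{(n-1)|\nu|^2}{2nN}+\frac{\|\mu\|^2}{2N}\\
+\frac{1}{2}\sum_{i,j=1}^{N-1}\bar{C}^{-1}_{i,j}\ip{m_i}{m_j}
-\sum_{i=1}^{l(\nu)}\sum_{j=1}^{N-1}\bar{C}^{-1}_{N-\nu_i,j}\,m_j^{(1)}.
\end{multline*}
The two fermionic sums of \cite[\S3.1]{W04} are
\begin{align*}
F_{\eta\nu}(q)&=\sum_{m\in M_{\bar{\eta}}}q^{E_{\bar{\eta}}(m)}
\prod_{j=1}^{N-1}\qbin{m_j+p_j}{m_j},\\
C_{\mu\nu}(q)&=\frac{1}{(q)_{\infty}^{n-1}}\sum_{m\in M_{\mu}}
\frac{q^{E_{\mu}(m)}}{(q)_{m_1}\cdots(q)_{m_{N-1}}},
\end{align*}
where the weights $p_j$ are the unique solution of
\begin{equation}\label{mp}
m_j-p_{j-1}+2p_j-p_{j+1}=\sigma_j\quad(j\in[N-1]),\qquad
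p_0=\bar{\eta},\quad p_N=0.
\end{equation}
The coordinate form used in \cite{W04} is recovered by setting
$p_j^{(a)}=\ip{p_j}{\alpha_a}$. For $N=0$ one defines
$F_{\eta,\emptyset}=\delta_{\eta,\emptyset}$ and
$C_{\mu,\emptyset}=\delta_{\mu,0}$. Let $\pi$ be the permutation that
reverses the order of the coordinates.

\begin{theorem}[Warnaar {\cite[Thm.~3.1]{W04}}]\label{thm1}
Let $\ell,N\in\Z_{+}$, and let $\nu$ be a partition with $\nu_1\leq N$ and
$|\nu|\equiv\ell\pmod{n}$. Then
\begin{equation*}
\gamma_k=C_{\ell\La_1-\pi(k),\nu}(q),\qquad\delta_{\eta}=F_{\eta\nu}(q)
\end{equation*}
is an \textup{A}$_{n-1}$ conjugate Bailey pair relative to $q^{\ell}$.
\end{theorem}

For $N=0$ this says only that $W_0=1$, so from now on $N\geq 1$. We prove
\eqref{gd} as an identity of formal series in $q$. It then also holds for
$0<|q|<1$, since $C_{\mu\nu}(q)$ converges there and every term on the right
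of \eqref{gd} has nonnegative coefficients
\cite[Ch.~III, (6.5)]{Macdonald95}.

A change of variables turns Theorem~\ref{thm1} into the case $\lambda=0$ of
Theorem~\ref{thm2} below. That theorem is derived from
Propositions~\ref{prop1} and \ref{prop2}, which are proved in
Sections~\ref{sec33} and \ref{sec34}.

\subsection{Proof of Theorem~\ref{thm1}}
Let $\zeta\in P$ and $\sigma_1,\dots,\sigma_{N-1}\in P_{+}$ be arbitrary. For
$\mu\in P$ let $U_{\mu}$ be the set of $u=(u_1,\dots,u_N)\in P^N$ such that
\begin{equation*}
u_1+\dots+u_N=\mu,\qquad u_N\in\zeta+Q,\qquad
m_j:=u_j-u_{j+1}+\sigma_j\in Q_{+}
\end{equation*}
for all $j\in[N-1]$. Given $\lambda\in P_{+}$, put
$p_j=\lambda+u_{j+1}+\dots+u_N$ and $\|u\|^2=\sum_j\|u_j\|^2$, and define
\begin{equation*}
\F_{\lambda,\mu}=\sum_{u\in U_{\mu}}q^{\frac{1}{2}\|u\|^2}
\prod_{j=1}^{N-1}\qbin{m_j+p_j}{m_j},\qquad
\C_{\mu}=\frac{1}{(q)_{\infty}^{n-1}}\sum_{u\in U_{\mu}}
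\frac{q^{\frac{1}{2}\|u\|^2}}{(q)_{m_1}\cdots(q)_{m_{N-1}}}.
\end{equation*}

\begin{theorem}\label{thm2}
For every $\lambda\in P_{+}$,
\begin{equation}\label{main}
\sum_{\mu\in P_{+}-\lambda}\F_{\lambda,\mu}\,
\frac{W_{\lambda+\mu}}{b_{\lambda+\mu}}
=W_{\lambda}\sum_{\mu\in P}\C_{\mu}\,x^{\mu}.
\end{equation}
\end{theorem}

Let us first deduce Theorem~\ref{thm1}. Take $\zeta=l(\nu)\La_1$ and
$\sigma_j$ as in \eqref{sigma}, so that
$\sum_jj\sigma_j=N\zeta-|\nu|\La_1$. Any vectors $u_1,\dots,u_N$ are
recovered from their sum $\mu$ and their differences $d_j=u_j-u_{j+1}$ by
\begin{equation*}
u_i=\frac{\mu}{N}+\sum_{j=i}^{N-1}d_j-\frac{1}{N}\sum_{j=1}^{N-1}jd_j.
\end{equation*}
With $d_j=m_j-\sigma_j$ this gives
\begin{gather*}
\sum_jjm_j=\mu-|\nu|\La_1-N(u_N-\zeta),\\
\|u\|^2=\frac{\|\mu\|^2}{N}
+\sum_{i,j}\bar{C}^{-1}_{i,j}\ip{m_i-\sigma_i}{m_j-\sigma_j}.
\end{gather*}
By the first equation, $u_N\in\zeta+Q$ is equivalent to \eqref{rest}, so
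$u\mapsto m$ is a bijection from $U_{\mu}$ onto $M_{\mu}$. By the second,
and because $\ip{\La_1}{m_j}=m_j^{(1)}$, we have
$E_{\mu}(m)=c+\frac{1}{2}\|u\|^2$, where
\begin{equation*}
c=n(\nu)-\frac{(n-1)|\nu|^2}{2nN}
-\frac{1}{2}\sum_{i,j}\bar{C}^{-1}_{i,j}\ip{\sigma_i}{\sigma_j}
\end{equation*}
does not depend on $\mu$ or $m$. For $\lambda=0$ and $\mu=\bar{\eta}$ the
weights $p_j=u_{j+1}+\dots+u_N$ solve \eqref{mp}. Therefore
$F_{\eta\nu}=q^c\F_{0,\bar{\eta}}$ and $C_{\mu\nu}=q^c\C_{\mu}$. Since
$M_{\bar{\eta}}$ is empty unless $|\eta|\equiv|\nu|\pmod{n}$, the case
$\lambda=0$ of \eqref{main} reads
\begin{equation*}
\sum_{\eta}F_{\eta\nu}(q)\,\frac{W_{\bar{\eta}}}{b_{\bar{\eta}}}
=\sum_{\mu\in P}C_{\mu\nu}(q)\,x^{\mu},
\end{equation*}
with $\eta$ ranging as in \eqref{gd}. The left side is symmetric in $x$, so
its coefficients at $\mu=\ell\La_1-\pi(k)$ and at
$\pi(\mu)=-k-\ell\La_{n-1}$ agree. In view of \eqref{W} this is
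Theorem~\ref{thm1}.

To prove Theorem~\ref{thm2} we carry out the sums one at a time, and show
that the partial sums alternate between two classes of functions
$P\times P\to R$. Let $T_a$ be the shift
$T_af(p,u)=f(p,u+\alpha_a)$ in the second argument. Below, $r$ is any element
of $[n-1]$, $I$ runs over the $r$-element subsets of $[n]$, and equations are
read in $R[q^{-1}]$.

The class $\Su^{+}$ consists of those $f$ for which $f(p,u)=0$ unless
$p\in P_{+}$, and
\begin{equation}\label{plus}
e_rf(p,u)=\sum_I\prod_{a\in I^{+}}
\bigl(1-q^{\ip{p}{\alpha_a}+1}T_a\bigr)f(p+\omega_I,u)
\qquad\text{if }p-u\in P_{+}.
\end{equation}
The class $\Su^{-}$ consists of those $g$ for which $g(p,u)=0$ unless
$p+u\in P_{+}$, $g(p,u)\to 0$ as $\|u\|\to\infty$ for each $p$, and
\begin{equation}\label{minus}
e_rg(p,u)=\sum_I\prod_{a\in I^{-}}
\bigl(1-q^{\ip{p}{\alpha_a}}T_a\bigr)g(p+\omega_I,u)
\qquad\text{if }p\in P_{+}.
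\end{equation}

\begin{proposition}\label{prop1}
If $f\in\Su^{+}$, then $g(p,u)=q^{\frac{1}{2}\|u\|^2}f(p+u,u)$ belongs to
$\Su^{-}$.
\end{proposition}

\begin{proposition}\label{prop2}
If $g\in\Su^{-}$ and $\sigma\in P_{+}$, then
\begin{equation*}
f(p,u)=\sum_{m\in Q_{+}}\qbin{m+p}{m}g(p,u+m-\sigma)
\end{equation*}
belongs to $\Su^{+}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $f_0(p,u)=W_p/b_p$ for $p\in P_{+}$, and $f_0(p,u)=0$ otherwise. We check
that $f_0\in\Su^{+}$, noting that each $T_a$ acts on it as $1$. If $p$ and
$p+\omega_I$ are both dominant, then
\begin{equation*}
\frac{1}{b_{p+\omega_I}}\prod_{a\in I^{+}}
\bigl(1-q^{\ip{p}{\alpha_a}+1}\bigr)
=\frac{1}{b_p}\prod_{a\in I^{-}}\bigl(1-q^{\ip{p}{\alpha_a}}\bigr).
\end{equation*}
Hence for $p\in P_{+}$ equation \eqref{plus} is the Pieri rule for $W_p$. If
$p+\omega_I$ is dominant and $p$ is not, then $\ip{p}{\alpha_a}=-1$ for some
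$a\in I^{+}$. Hence for $p\notin P_{+}$ every term of \eqref{plus} is zero.

Now apply Propositions~\ref{prop1} and \ref{prop2} alternately, using
$\sigma=\sigma_j$ in the $j$th application of the latter. This produces
functions $g_1,f_1,g_2,\dots,f_{N-1},g_N$, with $g_N\in\Su^{-}$. Substituting
the definitions into each other shows that the left side of \eqref{main} is
\begin{equation*}
\Phi(\lambda):=\sum_{u_N\in\zeta+Q}g_N(\lambda,u_N).
\end{equation*}
Indeed, $g_j$ is evaluated at $(p_j,u_j)$ and $f_j$ at $(p_j,u_{j+1})$.
Sum \eqref{minus} for $g_N$ over $u\in\zeta+Q$. This replaces each $T_a$ by
$1$, so $\Phi$ obeys the Pieri rule. By Lemma~\ref{lem1},
\begin{equation}\label{factor}
\Phi(\lambda)=W_{\lambda}\Phi(0).
\end{equation}

Write $\Phi(0)=\sum_{\mu}c_{\mu}x^{\mu}$. It remains to show that
$c_{\mu}=\C_{\mu}$. Fix a positive integer $K$, compute modulo $q^K$, and
choose $\lambda$ with all $\ip{\lambda}{\alpha_a}$ sufficiently large. Only
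the finitely many $u$ with $\|u\|^2<2K$ contribute to the left side of
\eqref{main}. For $s\geq K$ we have $\qbin{i+s}{i}_q\equiv 1/(q)_i$ and
$(q)_s\equiv(q)_{\infty}$. Thus
\begin{equation*}
\Phi(\lambda)\equiv\sum_{\mu}\C_{\mu}W_{\lambda+\mu}.
\end{equation*}
On the other hand, for large $\lambda$ the Pieri rule becomes
$e_rW_{\lambda}\equiv\sum_IW_{\lambda+\omega_I}$, which mirrors
$e_r=\sum_Ix^{\omega_I}$. Modulo $q^K$ the series $\Phi(0)$ is a polynomial
in $e_1,\dots,e_{n-1}$, so a bounded number of applications of this rule
gives
\begin{equation*}
W_{\lambda}\Phi(0)\equiv\sum_{\mu}c_{\mu}W_{\lambda+\mu}.
\end{equation*}
Both sums are finite modulo $q^K$, and the $W_{\lambda+\mu}$ are linearly
independent at $q=0$. So \eqref{factor} implies
$c_{\mu}\equiv\C_{\mu}\pmod{q^K}$. As $K$ is arbitrary, we are done.
\end{proof}

\subsection{Proof of Proposition~\ref{prop1}}\label{sec33}
The support and decay conditions on $g$ are immediate. For $J\subseteq I^{+}$
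put $\alpha_J=\sum_{a\in J}\alpha_a$. No two elements of $I^{+}$ are
consecutive, so $\|\alpha_J\|^2=2|J|$ and
\begin{equation*}
\tfrac{1}{2}\|u\|^2+\ip{u}{\alpha_J}+|J|=\tfrac{1}{2}\|u+\alpha_J\|^2.
\end{equation*}
Let $p\in P_{+}$. Then \eqref{plus} holds at the point $(p+u,u)$. Multiplying
it by $q^{\frac{1}{2}\|u\|^2}$ and expanding the product, we get
\begin{align*}
e_rg(p,u)&=\sum_I\sum_{J\subseteq I^{+}}(-1)^{|J|}
q^{\frac{1}{2}\|u\|^2+\ip{p+u}{\alpha_J}+|J|}
f(p+u+\omega_I,u+\alpha_J)\\
&=\sum_I\sum_{J\subseteq I^{+}}(-1)^{|J|}q^{\ip{p}{\alpha_J}}
g(p+\omega_I-\alpha_J,u+\alpha_J).
\end{align*}
Let $H$ be obtained from $I$ by replacing each $a\in J$ by $a+1$. Then
$\omega_H=\omega_I-\alpha_J$, and $(I,J)\mapsto(H,J)$ is a bijection from the
pairs with $|I|=r$, $J\subseteq I^{+}$ onto the pairs with $|H|=r$,
$J\subseteq H^{-}$. The last sum is therefore the expanded right side of
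\eqref{minus}. \qed

\subsection{Proof of Proposition~\ref{prop2}}\label{sec34}
The function $g(p,u-\sigma)$ is again in $\Su^{-}$, because \eqref{minus} is
invariant under translation of $u$, and $p+u-\sigma\in P_{+}$ implies
$p+u\in P_{+}$. So we may assume that $\sigma=0$.

For $s\in\Z$ let $B_s(T)=\sum_{i\geq 0}\qbin{i+s}{i}_qT^i$, which is zero if
$s<0$. The $q$-Pascal recurrence says that, for all $s\in\Z$,
\begin{equation}\label{Pascal}
(1-q^sT)B_s(T)=B_{s-1}(T)+\delta_{s,0}.
\end{equation}
Power series in the $T_a$ act on $g$ thanks to the decay condition, and
\begin{equation*}
f(p,u)=\prod_aB_{\ip{p}{\alpha_a}}(T_a)\,g(p,u).
\end{equation*}
This vanishes unless $p\in P_{+}$, so only \eqref{plus} has to be checked.

Fix $p$ and $u$ with $p-u\in P_{+}$, and apply
$\prod_aB_{\ip{p}{\alpha_a}}(T_a)$ to both sides of \eqref{minus}. The result
is true even if $p\notin P_{+}$, since the operator is then zero. Hence the
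left and right sides of \eqref{plus} are equal to
\begin{equation*}
\sum_I\prod_aX_{I,a}(T_a)\,g(p+\omega_I,u)\quad\text{and}\quad
\sum_I\prod_aY_{I,a}(T_a)\,g(p+\omega_I,u),
\end{equation*}
respectively, where by \eqref{Pascal} the factors are as follows, with
$s=\ip{p}{\alpha_a}$:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\ip{\omega_I}{\alpha_a} & X_{I,a} & Y_{I,a}\\ \hline
1 & B_s & B_s+\delta_{s,-1}\\
0 & B_s & B_s\\
-1 & B_{s-1}+\delta_{s,0} & B_{s-1}
\end{array}
\end{equation*}
We compare the two sums term by term. The terms labelled $I$ agree unless
a Kronecker delta contributes, that is, unless for some $a$
\begin{equation*}
2\ip{p}{\alpha_a}+\ip{\omega_I}{\alpha_a}=-1.
\end{equation*}
For such an $a$, one of $X_{I,a}$ and $Y_{I,a}$ is $0$ and the other is $1$,
so neither product contains $T_a$. Both terms are then combinations of the
values $g(p+\omega_I,u+m)$ with $m\in Q_{+}$ and $m^{(a)}=0$. For these $m$
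we have $\ip{m}{\alpha_a}\leq 0$. Also
$\ip{u}{\alpha_a}\leq\ip{p}{\alpha_a}$, because $p-u\in P_{+}$. Consequently
\begin{equation*}
\ip{p+\omega_I+u+m}{\alpha_a}\leq
2\ip{p}{\alpha_a}+\ip{\omega_I}{\alpha_a}=-1,
\end{equation*}
and the support condition on $g$ makes all these values zero. Thus the
terms agree in this case too, and \eqref{plus} holds. \qed

\end{document}
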